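# Irreducible representations of Jordan superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field of characteristic different from 2 and 3, we classify the finite-dimensional irreducible bimodules of an arbitrary Jordan superalgebra in terms of irreducible representations of simple Jordan superalgebras and of Lie superalgebras.

## 1. Introduction

The representation theory of finite-dimensional Jordan algebras was created by Jacobson in the 1950s, see [J], and was extended to infinite dimension by Zelmanov [Z1]. In finite dimension two facts reduce the study of irreducible bimodules to simple algebras. First, the radical acts trivially on them. Second, an irreducible bimodule over a semisimple algebra either comes from one simple summand or is a tensor product of two one-sided modules.

Let $F$ be an algebraically closed field of characteristic $p\ne2,3$, where $p=0$ is allowed. A $\mathbb Z_2$-graded algebra $J$ is a Jordan superalgebra if its Grassmann envelope is a Jordan algebra. A superspace $M$ with operators $L_a$, $a\in J$, is a *bimodule* if the split null extension $J\oplus M$ is a Jordan superalgebra. Every bimodule becomes unital once a unit is adjoined to $J$, so we assume that $J$ and $M$ are unital. A *special module* is a superspace $W$ with a unital homomorphism $\sigma:J\to\operatorname{End}(W)^+$. We write $\operatorname{Ann}M$ for the largest ideal of $J$ acting by zero, and call $M$ *faithful* if $\operatorname{Ann}M=0$.

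In characteristic zero the simple finite-dimensional Jordan superalgebras were found by Kac [Kac1] and Kantor [Kan]. Their finite-dimensional irreducible bimodules are known from [Sh], [MZ1], [MZ2], [MZ3], [MSZ], [Tr], [SS] and [MS]. Kashuba and Serganova [KS2] went on to describe the categories of bimodules in the remaining cases, among them $JP(2)$, $Kan(n)$ and $M_{1,1}^+$.

These results do not settle the general case, because the radical of a Jordan superalgebra can act non-trivially on an irreducible bimodule. Shestakov asked in the Dniester Notebook [Dn] for all finite-dimensional irreducible superbimodules over alternative, Malcev and Jordan superalgebras. The Malcev case is treated in [ES] and the alternative case in [ST].

Here we treat the Jordan case. Call a unital Jordan superalgebra *almost simple* if it is simple or is the unital hull of a non-unital simple superalgebra. Let $J$ be any Jordan superalgebra, possibly of infinite dimension. Theorem 6.5 shows that its finite-dimensional irreducible bimodules are of four types:

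1. bimodules over almost simple quotients of $J$;
2. tensor products of two irreducible special modules, each of which comes from an almost simple quotient or from a Clifford–Weyl superalgebra;
3. bimodules induced from irreducible representations of a Lie superalgebra $\mathfrak l(K)$ attached to a subalgebra $K\subset J$ of codimension $(0|1)$;
4. a one-parameter family of $(2|2)$-dimensional bimodules over one non-semisimple superalgebra $\Omega$ of dimension $(4|2)$.

The theorem gives the exact conditions on these data, and shows that a bimodule determines its data, apart from one explicit family.

For $p=0$ the first type is known by the papers cited above, so the answer is complete up to the representation theory of Lie superalgebras. This dependence cannot be removed, since every non-trivial irreducible representation of every Lie superalgebra occurs (Proposition 7.3). For $p=0$ we also realize all bimodules of the third type as Kantor doubles. For $p>3$ the theorem reduces the problem to the first type, which we do not study here.

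Following [KS1], [KS2], we pass from bimodules to modules with short grading over the Tits–Kantor–Koecher (TKK) superalgebra. Our induced modules generalize those used in [KS2] for $JP(2)$, $Kan(n)$ and $M_{1,1}^+$. The general plan, to induce from a stabilizer or else split off a Clifford factor, comes from Lie theory [B], [Kac2], [Ch]. The new ingredient is that a short grading forces the stabilizer to have codimension $(0|1)$ in $J$ and leaves very few Clifford factors.

Section 2 recalls the TKK construction, and Section 3 collects auxiliary facts. Sections 4 and 5 deal with Clifford factors and with induced modules. The classification is proved in Section 6, and Section 7 makes it explicit for $p=0$.

All subspaces are $\mathbb Z_2$-graded, and modules are classified up to change of parity. Multilinear identities are written for even elements, with the usual sign rule understood. We denote by $J(U)=F\oplus U$ the Jordan superalgebra of an even supersymmetric form on $U$. For finite-dimensional non-degenerate $U$ we put $J_r(U)=J(U\oplus F^{0|r})$, where $F^{0|r}$ is the radical of the form. Finally, with $H_2$ the Jordan algebra of symmetric $2\times2$ matrices, $\Omega$ is defined by
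$$\Omega_{\bar0}=F\oplus H_2,\qquad \Omega_{\bar1}=F^2,\qquad (\alpha,X)\cdot u=\tfrac12(\alpha u+Xu),\qquad \Omega_{\bar1}\cdot\Omega_{\bar1}=0 .$$

## 2. TKK construction for superalgebras and their bimodules

We use the functorial form of the construction, due to Tits, Allison and Gao [T], [AG]; see also [KM]. It involves only multilinear identities, so it applies to superalgebras. Let $\{J,J\}$ be the quotient of $J\otimes J$ by the relations
$$\{a,b\}=-\{b,a\},\qquad \{ab,c\}=\{a,bc\}+\{b,ac\}.\tag{2.1}$$
The element $\{a,b\}$ acts on $J$ as the derivation $[L_a,L_b]$. Write $s(a)=s\otimes a$ for $s\in\mathfrak{sl}_2$. Then $\mathfrak g=\mathfrak g(J)=\mathfrak{sl}_2\otimes J\oplus\{J,J\}$ is a Lie superalgebra with
$$[s(a),t(b)]=[s,t](ab)+2\operatorname{tr}(st)\{a,b\},\quad [d,s(a)]=s(da),\quad [d,\{a,b\}]=\{da,b\}+\{a,db\}\tag{2.2}$$
for $d\in\{J,J\}$. It contains $\mathfrak{sl}_2=\mathfrak{sl}_2\otimes1$, with standard basis $e,h,f$.

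For an ideal $I$ of $J$ put $\mathfrak g_I=\mathfrak{sl}_2\otimes I+\{I,J\}$. This is the ideal generated by $\mathfrak{sl}_2\otimes I$. We have $\mathfrak g_I=[\mathfrak g,\mathfrak g_I]$ and $\mathfrak g/\mathfrak g_I=\mathfrak g(J/I)$. In particular $\mathfrak g$ is perfect. It is generated by $e$ as an ideal, so a $\mathfrak g$-module killed by $e$ is trivial.

A module $V$ is *short* if its restriction to $\mathfrak{sl}_2$ is a direct sum of trivial and adjoint modules. It is *very short* if this restriction is a direct sum of standard modules. We let $V[i]$ be the eigenspace of $h$ with eigenvalue $2i$, for $i=0,\pm1$ or $i=\pm\frac12$ respectively. Since $p\ne2,3$, the operators $e(a)$ and $f(a)$ have degrees $1$ and $-1$, and $SL_2$ acts compatibly on $\mathfrak g$ and $V$. Hence $s(a)$ acts nilpotently whenever $s$ is nilpotent. We put
$$\operatorname{Ann}V=\{a\in J\mid(\mathfrak{sl}_2\otimes a)V=0\}.$$
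This is an ideal, and $V$ is called faithful if it is zero.

The theorem of Tits says the following. If a Lie superalgebra $\mathfrak q\supset\mathfrak{sl}_2$ is short, then $\mathfrak q=\mathfrak{sl}_2\otimes J'\oplus\mathfrak q^{\mathfrak{sl}_2}$, and the first formula in (2.2) makes $J'$ a unital Jordan superalgebra, denoted $Jor(\mathfrak q)$. Every unital homomorphism $J\to J'$ extends uniquely to a homomorphism $\mathfrak g\to\mathfrak q$.

For a short module put $Jor(V)=V[1]$, with $L_a=\frac12h(a)$. For a very short module put $Jor(V)=V[\frac12]$, with $\sigma(a)=h(a)$. The next statement is a form of the correspondence in [KS2, Section 2].

**Proposition 2.1.**
1. $Jor$ is an equivalence between very short $\mathfrak g$-modules and special $J$-modules.
2. For every bimodule $M$ there is a unique short module $V(M)$ with $Jor(V(M))=M$ and with no non-zero trivial submodules or quotients. It is irreducible if and only if $M$ is, and $\operatorname{Ann}V(M)=\operatorname{Ann}M$.

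*Proof.* (1) On $V=F^2\otimes W$, equivariance forces $s(a)$ to act as $s\otimes\sigma(a)$. The relations (2.2) then say that $\sigma$ is a Jordan homomorphism and that $\{a,b\}$ acts as $\frac14[\sigma(a),\sigma(b)]$.

(2) The kernel of $\mathfrak g(J\oplus M)/\{M,M\}\to\mathfrak g$ is the short module $\widetilde V=\mathfrak{sl}_2\otimes M\oplus\{J,M\}$. Let $V$ be short, without trivial quotients, and with $Jor(V)=M$. The theorem of Tits, applied to $\mathfrak g\ltimes V$, gives a surjection $\widetilde V\to V$ whose kernel is a trivial module. Hence $V(M)=\widetilde V/\widetilde V^{\mathfrak g}$.

A non-zero submodule or quotient of $V(M)$ has non-zero $Jor$, and a subbimodule $M'$ generates a submodule with $Jor$ equal to $M'$. This gives the statement on irreducibility. By uniqueness, $V(M)$ is pulled back from $J/\operatorname{Ann}M$, which gives the last statement. ∎

**Lemma 2.2.** Every central extension of $\mathfrak g$ splits uniquely.

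*Proof.* For $p\ne2,3$ the groups $H^1(\mathfrak{sl}_2,F)$, $H^2(\mathfrak{sl}_2,F)$ and $H^1(\mathfrak{sl}_2,\mathfrak{sl}_2)$ vanish. So a central extension contains $\mathfrak{sl}_2$, is short, and has Jordan superalgebra $J$. The theorem of Tits gives a splitting, which is unique because $\mathfrak g$ is perfect. ∎

## 3. Auxiliary facts

### 3.1. Results from structure theory

We use three known results.

**Theorem 3.1.**
1. If $I$ is an ideal of $J$, then so are $I^2\cdot I$ and $I^2\cdot J$. (See [J], [ZSSS]; the proofs are multilinear and apply to superalgebras.)
2. A solvable ideal of a finite-dimensional Jordan algebra annihilates every irreducible bimodule [J].
3. A finite-dimensional Jordan superalgebra without non-zero solvable ideals is a direct sum of simple superalgebras and of unital hulls of direct sums of non-unital simple superalgebras [Z2].

### 3.2. Bimodules of small dimension

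Every bimodule satisfies
$$[L_{ab},L_c]=[L_a,L_{bc}]+[L_b,L_{ac}],\tag{3.1}$$
$$L_{(ab)c}=L_{ab}L_c+L_{bc}L_a+L_{ac}L_b-L_aL_cL_b-L_bL_cL_a.\tag{3.2}$$

**Lemma 3.2.** Let $M$ be a faithful finite-dimensional irreducible bimodule. Put $N=\{a\mid L_a=0\}$ and choose a complement $J'$ to $N$ in $J$.
1. If $\dim M=1$, then $J=J(N)$ for a non-degenerate form on $N$.
2. If $\dim M>1$, then no non-zero $a\in N$ satisfies $aJ'\subset N$. In particular $J$ is finite-dimensional.

*Proof.* By (3.2), the elements $a$ with $aJ\subset N$ form an ideal contained in $N$. So this ideal is zero.

Let $a,b\in N$. By (3.1), $L_{ab}$ lies in the supercentre of the simple superalgebra generated by $L_J$, so it is a scalar $\lambda$. By (3.2), $L_{(ab)c}=\lambda L_c$ for all $c$. Hence $(ab-\lambda)J\subset N$ and $ab=\lambda$. Thus $N^2\subset F$, and (1) follows.

Now suppose that $a\in N$ is non-zero and $aJ'\subset N$. Then $aN\not\subset N$, so $ab=1$ for some $b\in N$. For $c\in J'$ we have $(ac)b\in F$, while (3.2) gives $L_{(ac)b}=\pm L_c$. Thus all $L_c$ are scalars and $\dim M=1$. So for $\dim M>1$ the space $N$ embeds in the finite-dimensional space $\operatorname{Hom}(J',J/N)$. ∎

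For the one-dimensional bimodule of $J(U)$ in (1), the module $V(M)$ is the standard module of $\mathfrak{osp}(F^3\oplus U)$.

**Lemma 3.3.** Let $M$ be a faithful irreducible $J$-bimodule of dimension $(0|2)$. Suppose that all $L_a$ are self-adjoint for a non-degenerate symmetric form on $M$. Then the split null extension $J\oplus M$ is isomorphic to $\Omega$.

*Proof.* We have $J_{\bar1}\subset N$, so $J'$ is even and $J_{\bar1}J'\subset N$. Lemma 3.2 shows that $J$ is an ordinary finite-dimensional Jordan algebra. It is semisimple by Theorem 3.1(2).

Suppose that $J$ is simple of degree $r$. The idempotents of a frame are permuted arbitrarily by inner automorphisms, and these extend to $J\oplus M$. So the Peirce decomposition gives
$$2=r\dim M_{11}+\tbinom r2\dim M_{12}.$$
Since $J\ne F$, we get $r=2$ and $J=J(U)$. The vectors $v\in U$ with $v^2=1$ span $U$, so one of them has $L_v\ne0$. For the frame $\frac12(1\pm v)$ we then have $M_{12}=0$, so $L_v$ is invertible. By (3.2), $L_vL_wL_v=(v,w)L_v$ for all $w\in U$. Hence all $L_w$ are proportional and $M$ is reducible, a contradiction.

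Therefore $J=J'\oplus J''$ is a sum of two non-zero ideals. As $M$ is faithful and irreducible, it is the off-diagonal Peirce space of their units. So $a\mapsto2L_a$ defines commuting faithful special representations of $J'$ and $J''$, and $M=W'\otimes W''$ with, say, $\dim W'=1$. Then $J'=F$, and $J''$ is a unital subalgebra of $H_2$ acting irreducibly on $F^2$. Thus $J''=H_2$. ∎

### 3.3. Tensor products

Call a $\mathfrak g$-module *admissible* if it is finite-dimensional, irreducible, non-trivial, and short or very short.

For a finite-dimensional irreducible module $V$ let $A(V)$ be the image of $U(\mathfrak g)$ in $\operatorname{End}V$. It is a simple associative superalgebra. If $V$ is admissible, then $A(V)$ is $\mathbb Z$-graded. Its top degree is $2$ if $V$ is short and $1$ if $V$ is very short.

We denote by $V_1\circledast V_2$ the irreducible $A(V_1)\otimes A(V_2)$-module, with the diagonal action of $\mathfrak g$. It equals $V_1\otimes V_2$ unless both factors have an odd automorphism, in which case it is one half of $V_1\otimes V_2$. If the $V_i$ are very short and $W_i=Jor(V_i)$, we put $W_1\circledast W_2=Jor(V_1\circledast V_2)$. On this bimodule
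$$L_a=\tfrac12\big(\sigma_1(a)\otimes1+1\otimes\sigma_2(a)\big).$$

**Lemma 3.4.** Let $V$ be admissible and let $I\not\subset\operatorname{Ann}V$ be an ideal. Suppose that the unital subalgebra $A_1\subset A(V)$ generated by $\mathfrak g_I$ is simple. Then there is a unique decomposition $V=V_1\circledast V_2$ with $A(V_1)=A_1$, and $I\subset\operatorname{Ann}V_2$. Either $V_2$ is trivial, or $V$ is short and both $V_i$ are very short.

*Proof.* All superderivations of $A_1$ are inner, its supercentre is $F$, and $A(V)=A_1\otimes A_2$, where $A_2$ is the supercentralizer of $A_1$; see [W]. Let $\rho$ be the representation on $V$. Each $\rho(g)$ acts on $A_1$ as the commutator with some $\rho_1(g)\in A_1$, defined up to a scalar. By Lemma 2.2, exactly one choice of scalars makes $\rho_1$ a representation.

Then $\rho_2=\rho-\rho_1$ is a representation with values in $A_2$, and $\rho_i(\mathfrak g)$ generates $A_i$. On $\mathfrak g_I=[\mathfrak g,\mathfrak g_I]$ the map $\rho_2$ takes scalar values, so it vanishes there.

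The subalgebras $A_i$ are $SL_2$-stable. The maps $\rho_i$ preserve degrees modulo scalars, hence exactly, as $\mathfrak g$ is perfect. The top degrees $\ell_i$ of the $A_i$ add up to that of $A(V)$, and $\ell_1\ge1$. If $\ell_2=0$, then $\rho_2(e)=0$ and $V_2$ is trivial.

Otherwise $V$ is short and $\ell_1=\ell_2=1$. Then $e^2$ and $f^2$ kill $V_i$, so $V_i$ is a direct sum of trivial and standard $\mathfrak{sl}_2$-modules. The sum of the standard ones is a non-zero $\mathfrak g$-submodule. Hence $V_i$ is very short. ∎

## 4. Representations of Clifford type

Let $V$ be admissible and let $I$ be an ideal with $I^2=0$. Then $\{I,I\}$ acts trivially on $J$, so it is central in $\mathfrak g$. Thus, for $a,b\in I$, the element $\{a,b\}$ acts on $V$ by a scalar $\beta(a,b)$. The form $\beta$ is even, and it is symmetric on $I_{\bar1}$. By (2.1) it is invariant: $\beta(ax,b)=\beta(a,xb)$ for $x\in J$. In particular its radical is an ideal.

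**Lemma 4.1.** Suppose that $I\ne0$ and that $\beta$ is non-degenerate. Then $I$ is purely odd, and $\mathfrak g_I$ generates a simple subalgebra $A_1\subset A(V)$ of top degree $\dim I$. In the decomposition $V=V_1\circledast V_2$ of Lemma 3.4, the quotient $J/\operatorname{Ann}V_1$ is the split null extension $(J/\operatorname{Ann}I)\oplus I$.

*Proof.* For even $a,b\in I$ we have $[e(a),f(b)]=2\beta(a,b)$ and $e(a)^3=0$ on $V$. As $p\ne2,3$, this forces $\beta(a,b)=0$. Hence $I$ is purely odd.

Let $\mathfrak h$ be the image of $\mathfrak g_I$ in $A(V)$. By (2.2), $[\mathfrak g_I,\mathfrak g_I]\subset\{I,I\}$, so $[\mathfrak h,\mathfrak h]=F$. The centre of $\mathfrak h$ is a $\mathfrak g$-module. It has no adjoint $\mathfrak{sl}_2$-component, because $\beta$ is non-degenerate. So it commutes with $\mathfrak g$ and equals $F$. Thus $\mathfrak h$ is the Heisenberg superalgebra of a non-degenerate form on $E=\mathfrak h/F$.

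If $p=0$, then $E_{\bar0}=0$, as one sees by taking traces, and $A_1$ is the Clifford algebra of $E$. If $p>0$ and $x\in\mathfrak h_{\bar0}$, then $(\operatorname{ad}x)^3$ kills the image of $\mathfrak g$, so $x^p$ is a scalar. Then $A_1$ is the tensor product of the Clifford algebra of $E_{\bar1}$ with a matrix algebra. In both cases $A_1$ is simple. Its top degree is $\dim E[1]=\dim I$.

The $\mathfrak g$-module $E$ has no trivial quotients. It is self-dual, so it has no trivial submodules. Hence $E=V(I)$, and the image $\mathfrak a$ of $\mathfrak g$ in $\mathfrak{osp}(E)$ satisfies $Jor(\mathfrak a)=J/\operatorname{Ann}I$.

Choose an $\mathfrak{sl}_2$-stable complement to $F$ in $\mathfrak h$. The derivations of $\mathfrak h$ that kill $F$ then form the superalgebra $\mathfrak{osp}(E)\ltimes E$. The image of $\mathfrak g$ in it contains $E$, so it equals $\mathfrak a\ltimes E$, with $\mathfrak{sl}_2\subset\mathfrak a$. This image is $\rho_1(\mathfrak g)/F$. Applying $Jor$ gives the last assertion. ∎

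In particular $\dim I\le2$, and $V=V_1$ if $\dim I=2$.

We call an admissible module $V$, and also $Jor(V)$, a *double spinor* if $J/\operatorname{Ann}V\simeq J_2(U)$ and $\beta$ is non-degenerate on the radical $F^{0|2}$. The next proposition gives another example with $\dim I=2$.

**Proposition 4.2.** Let $J=\Omega$ and $I=\Omega_{\bar1}$. Every non-zero invariant symmetric form $\beta$ on $I$ comes from exactly one admissible module $V$. This module is faithful and short, and the bimodule $S_\beta=Jor(V)$ has dimension $(2|2)$.

*Proof.* All such forms are proportional and non-degenerate. Consider the purely odd module $E=F^2\otimes F^4$ over $\mathfrak{sl}_2\oplus\mathfrak{sp}_4$, with a non-zero multiple of the product of the two symplectic forms. The Clifford algebra of $E$ contains the Lie superalgebra
$$F\oplus E\oplus(\mathfrak{sl}_2\oplus\mathfrak{sp}_4).$$
It is short for the diagonal $\mathfrak{sl}_2$ acting on $F^4$ as on $F^2\oplus F^2$, and its Jordan superalgebra is $\Omega$. So $\mathfrak g$ acts irreducibly and faithfully on the $16$-dimensional spinor module.

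As an orthogonal $\mathfrak{sl}_2$-module, $E=P\oplus P^*$ with $P=\mathfrak{sl}_2\oplus F$. So the spinor module restricts to $\Lambda(P)$. This is short, with two even and two odd adjoint summands. Rescaling the form on $E$ gives every $\beta$.

For uniqueness, Lemma 4.1 shows that $A(V)$ is generated by $\mathfrak g_I$, whose even part is $\{I,I\}$. So $A(V)$ is the unique simple quotient of a Clifford algebra determined by $\beta$. The action of $g\in\mathfrak g$ is determined up to a scalar by its commutators with $\mathfrak g_I$. Since $\mathfrak g$ is perfect, it is determined uniquely. ∎

## 5. Representations induced from points

### 5.1. Construction

A *point* of $J$ is a subalgebra $K$ of codimension $(0|1)$. Thus $J_{\bar0}\subset K$. The *core* $C$ of $K$ is the largest ideal of $J$ contained in $K$. Fix an odd element $\xi\notin K$ and put
$$\mathfrak k=\mathfrak{sl}_2\otimes K+\{K,K\},\qquad \mathfrak d=\{J,J\}.$$

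If $p>0$, let $\tilde{\mathfrak a}$ denote the restricted Lie subsuperalgebra of $U(\mathfrak g)$ generated by a subalgebra $\mathfrak a\subset\mathfrak g$. Then $U(\mathfrak g)$ is the restricted enveloping algebra of $\tilde{\mathfrak g}$. If $p=0$, put $\tilde{\mathfrak a}=\mathfrak a$.

The superalgebra $\tilde{\mathfrak d}$ commutes with $\mathfrak{sl}_2$ and acts on $J$ by derivations. Let $\mathfrak d_K\subset\tilde{\mathfrak d}$ be the stabilizer of $K$. Since $\mathfrak g_{\bar0}\subset\mathfrak k+\mathfrak d$, we have $\tilde{\mathfrak g}=\tilde{\mathfrak k}+\tilde{\mathfrak d}+\mathfrak{sl}_2\otimes\xi$. So the normalizer of $\mathfrak k$ in $\tilde{\mathfrak g}$ is $\mathfrak p=\tilde{\mathfrak k}+\mathfrak d_K$, and
$$\tilde{\mathfrak g}/\mathfrak p=\mathfrak{sl}_2\otimes\xi\ \oplus\ \tilde{\mathfrak d}/\mathfrak d_K.$$

We define the Lie superalgebra
$$\mathfrak l(K)=\mathfrak p/\tilde{\mathfrak k}.$$
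For $p=0$ it is simply $\mathfrak d_K/\{K,K\}$. Let $\mathfrak s(K)\subset\mathfrak l(K)$ be the image of $\mathfrak g_C$. It is an ideal, spanned by the classes of $\{c,\xi\}$ with $c\in C$.

An $\mathfrak l(K)$-module $W$, assumed restricted if $p>0$, is called *regular* if it is finite-dimensional, irreducible, and $\mathfrak s(K)W\ne0$. Let $u(\mathfrak p)\subset U(\mathfrak g)$ be the subalgebra generated by $\mathfrak p$, and put
$$\operatorname{Ind}(K,W)=U(\mathfrak g)\otimes_{u(\mathfrak p)}W.$$

The Poincaré–Birkhoff–Witt filtration on this module has associated graded space $S(\tilde{\mathfrak g}/\mathfrak p)\otimes W$. Here $S$ is the supersymmetric algebra, with $p$-th powers of even generators set to zero if $p>0$. We call $K$ *finite* if $S(\tilde{\mathfrak d}/\mathfrak d_K)$ is finite-dimensional. For $p=0$ this means that $\mathfrak d/\mathfrak d_K$ is finite-dimensional and purely odd.

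**Proposition 5.1.** Let $W$ be regular. Then $V=\operatorname{Ind}(K,W)$ is short and irreducible, and $V^{\mathfrak k}=W$. As a superspace,
$$Jor(V)\simeq F^{1|1}\otimes S(\tilde{\mathfrak d}/\mathfrak d_K)\otimes W .$$

*Proof.* The subspace $U(\mathfrak d)W$ is killed by $\mathfrak{sl}_2$. Antisymmetrization gives an isomorphism of $\mathfrak{sl}_2$-modules $\Lambda(\mathfrak{sl}_2\otimes\xi)\otimes U(\mathfrak d)W\to V$. The exterior powers of $\mathfrak{sl}_2$ are $F,\mathfrak{sl}_2,\mathfrak{sl}_2,F$. So $V$ is short, and $Jor(V)$ is as stated.

The ideal $\mathfrak g_C$ lies in $\mathfrak p$. Hence it preserves the filtration and acts on the associated graded space through the factor $W$. If $g\in\mathfrak g_C$ kills $W$, then $g$ lowers the filtration and induces the operator
$$y_1\cdots y_r\otimes w\mapsto\sum_i\pm\,y_1\cdots\hat y_i\cdots y_r\otimes[g,y_i]w.$$

We apply this to $g=s(c)$ and $g=\{c,k\}$, with $c\in C$ and $k\in K$. Let $\varphi$ be the linear form on $J$ with kernel $K$ and $\varphi(\xi)=1$. For $t\in\mathfrak{sl}_2$ and $d\in\tilde{\mathfrak d}$ we have, modulo $\mathfrak k$,
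$$[s(c),t(\xi)]\equiv2\operatorname{tr}(st)\{c,\xi\},\qquad [s(c),d]\equiv0,$$
$$[\{c,k\},t(\xi)]\equiv0,\qquad [\{c,k\},d]\equiv\pm\varphi(dk)\{c,\xi\}.$$
So the induced operators have the form $\pm\partial_\alpha\otimes\{c,\xi\}$. Here $\alpha$ is a linear form on $\tilde{\mathfrak g}/\mathfrak p$ that depends on $s$ or $k$, but not on $c$.

By the definition of $\mathfrak d_K$, these forms $\alpha$ have no common kernel. Since $W$ is regular, the operators $\{c,\xi\}$ have no common kernel in $W$. Therefore a vector killed by all $s(c)$ and all $\{c,k\}$ lies in $W$.

This proves $V^{\mathfrak k}=W$. It also shows that in any non-zero submodule, a non-zero vector of least filtration degree lies in $W$. So $V$ is irreducible. ∎

### 5.2. Recognition of induced modules

**Proposition 5.2.** Let $V$ be admissible and let $I\not\subset\operatorname{Ann}V$ be an ideal. Suppose that $\mathfrak{sl}_2\otimes I$ kills a non-zero vector. Then $V$ is short, and $V\simeq\operatorname{Ind}(K,W)$ for a finite point $K\supset I$ and a regular module $W$.

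*Proof.* Let $X$ be the space of vectors killed by $\mathfrak{sl}_2\otimes I$. It is stable under $\mathfrak{sl}_2$ and $\{J,J\}$, and it is killed by $\{I,I\}$. For $u\in X$, $a\in I$ and $x\in J$, formula (2.2) gives
$$e(a)e(x)u=h(a)e(x)u=0,\qquad f(a)e(x)u=2\{a,x\}u.\tag{5.1}$$

If $u$ has positive degree, then $e(x)u=0$ for all $x$, so $\mathfrak g_Iu=0$. But $V^{\mathfrak g_I}$ is a proper submodule, so $u=0$. Hence $\mathfrak{sl}_2$ acts trivially on $X$, and $V$ is short. As $X$ contains no vectors of degree $1$, formula (5.1) also shows that
$$e(x)u=0\iff\{I,x\}u=0.\tag{5.2}$$

Next we apply $f(a)$ to the equality $e(x)e(y)u=0$. The commutator $[[f(a),e(x)],e(y)]$ lies in $e(I)$, so it kills $u$. Writing out the signs, we obtain
$$e(x)\{a,x\}u=0\quad(x\text{ even}),\qquad e(y)\{a,x\}u=e(x)\{a,y\}u\quad(x,y\text{ odd}).\tag{5.3}$$

Choose an irreducible $\{I,J\}$-submodule $Y\subset X$ and put $K=\{x\in J\mid e(x)Y=0\}$. Since $\mathfrak{sl}_2$ kills $Y$, the space $K$ consists of all $x$ with $(\mathfrak{sl}_2\otimes x)Y=0$. So $K$ is a proper subalgebra containing $I$.

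Let $x\notin K$ be homogeneous. We have $dx\in I$ for $d\in\{I,J\}$. Therefore $e(x):Y\to V$ is a homomorphism of $\{I,J\}$-modules, and $\{I,x\}Y$ is a submodule of $Y$. So $e(x)$ is injective on $Y$, and $\{I,x\}Y=Y$ by (5.2).

The first equality in (5.3) now shows that $x$ is odd. If $y\notin K$ is another odd element, the second equality gives $e(y)Y=e(x)Y$. By Schur's lemma, $e(x)^{-1}e(y)$ is a scalar $\lambda$ on $Y$, so $y-\lambda x\in K$. Thus $K$ is a point.

The space $V^{\mathfrak k}$ contains $Y$ and is an $\mathfrak l(K)$-module. Any irreducible submodule $W$ of it is regular, since $V^{\mathfrak g_I}=0$. By Proposition 5.1, the natural map $\operatorname{Ind}(K,W)\to V$ is an isomorphism. In particular $K$ is finite. ∎

**Proposition 5.3.** Let $V=\operatorname{Ind}(K,W)$, with $K$ finite and $W$ regular. Then $V$ determines the pair $(K,W)$, unless $V$ is a double spinor. Every double spinor comes from exactly two such pairs.

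*Proof.* By Proposition 5.1, $W$ is determined by $V$ and $K$. Since $e(\xi)W\ne0$ for every odd $\xi\notin K$, we have $\operatorname{Ann}V\subset K$. So we may assume that $V$ is faithful. Suppose that $V\simeq\operatorname{Ind}(K',W')$ with $K'\ne K$. The cores $C$ and $C'$ are non-zero, because $W$ and $W'$ are regular.

Put $N=C\cap C'$ and take an odd $\xi\in K'\setminus K$. Then $\{N,\xi\}$ kills $W'$. Passing to the associated graded space of $\operatorname{Ind}(K,W)$, we see that it kills a non-zero vector of $W$. This vector is killed by $\mathfrak g_N$, so $N=0$.

It follows that $CC'=0$ and $C'\not\subset K$. Then $\{C,C'\}$ is central in $\mathfrak g$, and it acts by an invariant pairing $\beta$. The kernel $C_0\subset C$ of this pairing is an ideal. As $J=K+C'$, the ideal $\mathfrak g_{C_0}$ kills $W$, so $C_0=0$.

On the other hand $\beta(C,C'\cap K)=0$, and $C'\cap K$ has codimension $(0|1)$ in $C'$. Hence $\dim C=(0|1)$, and by symmetry $\dim C'=(0|1)$.

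So $I=C\oplus C'$ has zero square, and $\beta$ is non-degenerate on $I$, with isotropic lines $C$ and $C'$. By invariance of $\beta$, the bimodules $C$ and $C'$ are isomorphic. Lemmas 4.1 and 3.2(1) give $J\simeq J_2(U)$. Thus $V$ is a double spinor, and distinct points have distinct isotropic lines as their cores. So there are at most two pairs.

Conversely, let $V$ be a faithful double spinor. An isotropic line $C$ in the radical is an ideal. The space $\mathfrak{sl}_2\otimes C$ acts by anticommuting odd operators of square zero, so it kills a non-zero vector. Proposition 5.2 gives a pair $(K,W)$ with $K\supset C$. The point $K$ does not contain the whole radical, since $\{K,K\}W=0$ and $\beta\ne0$. So the two isotropic lines give two different pairs. ∎

## 6. Representations of an arbitrary Jordan superalgebra

### 6.1. Minimal ideals

In this subsection $V$ is a faithful admissible module, so $J$ is finite-dimensional. A solvable minimal ideal of a Jordan superalgebra need not have zero square. The next lemma deals with this difficulty.

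**Lemma 6.1.** Let $I$ be a solvable minimal ideal of $J$. Then either $\mathfrak{sl}_2\otimes I$ kills a non-zero vector of $V$, or $I^2=0$ and the form $\beta$ on $I$ is non-degenerate.

*Proof.* Put $Q=I^2$. By Theorem 3.1(1) and minimality, $QI=0$. Hence $\{I,I\}$ is abelian and commutes with $\mathfrak{sl}_2\otimes I$. So there is an even form $\beta$ on $I$ for which
$$V_\beta=\{v\in V\mid\{a,b\}v=\beta(a,b)v\text{ for all }a,b\in I\}$$
is non-zero. This space is stable under $\mathfrak{sl}_2$ and $\mathfrak{sl}_2\otimes I$.

By (2.1), $\{Q,Q\}=0$. So $\mathfrak{sl}_2\otimes Q$ is abelian, and it is spanned by nilpotent operators. Hence the space $V'$ of vectors in $V_\beta$ killed by $\mathfrak{sl}_2\otimes Q$ is non-zero.

If $\beta=0$, then $\mathfrak{sl}_2\otimes I$ preserves $V'$ and acts on it by supercommuting operators. By the same argument it kills a non-zero vector. If $\beta\ne0$ and $Q=0$, then $\beta$ is non-degenerate by minimality. It remains to exclude the case $\beta\ne0$, $Q\ne0$.

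In this case $I=QJ$ by Theorem 3.1(1). Relation (2.1) gives
$$\beta(qx,a)=\beta(q,xa),\qquad q\in Q,\ x\in J,\ a\in I.\tag{6.1}$$
Hence $\beta(Q,I)\ne0$.

Take a non-zero $v\in V'$ of non-negative degree. Then $e(a)e(b)v=0$ for $a,b\in I$. On $V_\beta$ we have $[f(q),e(a)]=2\beta(q,a)$ for $q\in Q$. Applying $f(q')f(q)$ we get
$$\beta(q,a)\beta(q',b)+(-1)^{|q||a|}\beta(q,b)\beta(q',a)=0 .$$
For even elements this shows that $\beta(Q_{\bar0},I)=0$. For odd elements it shows that the pairing between $Q$ and $I$ has rank one. So
$$\beta(q,a)=\chi(q)\psi(a)$$
for non-zero linear forms $\chi$ on $Q$ and $\psi$ on $I$, both vanishing on even elements.

Fix an odd $q_0\in Q$ with $\chi(q_0)=1$. If $qx$ is odd, then (6.1) gives
$$\psi(qx)=\beta(qx,q_0)=\chi(q)\psi(xq_0).$$
Since $I=QJ$, there are an even $x\in J$ and a scalar $\lambda\ne0$ such that $\psi(xq)=\lambda\chi(q)$ for all $q\in Q_{\bar1}$.

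Since $Q_{\bar1}=I_{\bar0}I_{\bar1}$, we can choose $z\in I_{\bar0}$ and $b\in I_{\bar1}$ with $\chi(zb)\ne0$. For $c\in I_{\bar1}$, the relation $\{bz,c\}=\{b,zc\}+\{z,bc\}$ gives
$$\chi(zb)\psi(c)=\chi(zc)\psi(b).$$
So $\psi(b)\ne0$, and $\chi(zc)=\mu\psi(c)$ for a constant $\mu\ne0$.

Combining the two formulas, $\psi(x(zc))=\lambda\mu\,\psi(c)$ for all $c\in I_{\bar1}$. Thus $L_xL_z$ is not nilpotent on the $J_{\bar0}$-bimodule $I_{\bar1}$. But $z$ lies in the solvable ideal $I_{\bar0}$ of $J_{\bar0}$, so it kills every composition factor by Theorem 3.1(2). This is a contradiction. ∎

**Lemma 6.2.** Suppose that $J$ has no non-zero solvable ideals. Then one of the following holds.
1. $V=V_1\circledast V_2$, where the $V_i$ are very short and $\operatorname{Ann}V_1\ne\operatorname{Ann}V_2$.
2. $J$ is almost simple, and $A(V)$ is generated by $\mathfrak g_I$, where $I$ is the simple ideal of $J$.

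*Proof.* By Theorem 3.1(3) we can write $J=F1+I+I'$, where $I$ and $I'$ are ideals, $I$ is simple and $I\cap I'=0$. If $I$ has a unit, we can arrange that $J=I\oplus I'$. We have $\mathfrak g=\mathfrak{sl}_2+\mathfrak g_I+\mathfrak g_{I'}$.

Since $I=I^2$, relation (2.1) gives $\{I,I'\}=0$ and $\{I,J\}=\{I,I\}$. So the centralizer of $\mathfrak g_I$ contains $\mathfrak{sl}_2\otimes I'$. Being an ideal, it contains $\mathfrak g_{I'}$.

Let $A_1\subset A(V)$ be the unital subalgebra generated by $\mathfrak g_I$. Its radical $R$ is $SL_2$-stable, hence stable under $\mathfrak g$. So $RV$ is a proper submodule and $R=0$. The even central idempotents of $A_1$ are fixed by the connected group $SL_2$, so they commute with $\mathfrak g$. Hence $A_1$ is simple, and Lemma 3.4 applies.

If $V_2$ is non-trivial we get (1), because $I$ kills $V_2$ and not $V_1$. If $V_2$ is trivial, then $A(V)=A_1$ and $\mathfrak g_{I'}$ acts by scalars. So $I'=0$ and we get (2). ∎

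### 6.2. Special modules

**Theorem 6.3.** Let $V$ be a very short admissible module. Then $J/\operatorname{Ann}V$ is almost simple or is isomorphic to some $J_1(U)$. It has a unique minimal ideal. For every ideal $I\not\subset\operatorname{Ann}V$, the algebra $A(V)$ is generated by $\mathfrak g_I$.

*Proof.* We may assume that $V$ is faithful. If $J$ has no non-zero solvable ideals, we are in case (2) of Lemma 6.2.

Otherwise let $I$ be a solvable minimal ideal. Proposition 5.2 excludes the first alternative of Lemma 6.1. So Lemma 4.1 applies, with $\dim I=1$ and $V=V_1$. By Lemma 3.2(1), $J\simeq J_1(U)$.

In both cases we have found a minimal ideal $I$ such that $\mathfrak g_I$ generates $A(V)$, and such that $J/I$ or $J$ acts faithfully on $I$. An ideal meeting $I$ trivially annihilates $I$, so it is zero. Thus every non-zero ideal contains $I$. ∎

For $p=0$ and semisimple $J$, compare [ELS, Section 4].

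Special modules over $J_1(U)=F\oplus U\oplus F\xi$ are the modules over the Clifford–Weyl superalgebra of $U\oplus F\xi$. The associative square of $\xi$ is central there. A finite-dimensional irreducible module is faithful exactly when this square acts by a scalar $t\ne0$. For $p=0$ such modules exist only for purely even $U$, and then there is one for each $t\in F^\times$.

**Lemma 6.4.** Let $V_1,V_2$ be very short admissible modules with $\operatorname{Ann}V_1\ne\operatorname{Ann}V_2$. Then $V=V_1\circledast V_2$ is irreducible. If $V$ is not a double spinor, then it determines the unordered pair $\{V_1,V_2\}$, and it is not of the form $\operatorname{Ind}(K,W)$ with $W$ regular.

*Proof.* Say $N=\operatorname{Ann}V_2$ is not contained in $\operatorname{Ann}V_1$. By Theorem 6.3, $\mathfrak g_N$ generates $A(V_1)\otimes1$. Hence $\mathfrak g$ generates $A(V_1)\otimes A(V_2)$, and $V$ is irreducible.

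We may assume that $\operatorname{Ann}V=\operatorname{Ann}V_1\cap\operatorname{Ann}V_2$ is zero. Put $J^{(i)}=J/\operatorname{Ann}V_i$ and choose a minimal ideal $I_1\subset N$.

Suppose that some minimal ideal $I$ acts non-trivially on both factors. Then $I$ maps isomorphically onto the minimal ideals of $J^{(1)}$ and $J^{(2)}$. The first of these is also the image of $I_1$, and $II_1=0$. So $I^2=0$.

By Theorem 6.3, both $J^{(i)}$ are then isomorphic to $J_1(U)$, where $J(U)=J/\operatorname{Ann}I$. So $J$ embeds in their fibre product over $J(U)$, which is $J_2(U)$. The image contains the radical $I\oplus I_1$ and maps onto $J(U)$, so $J=J_2(U)$. The form $\beta$ is the orthogonal sum of the non-zero forms attached to $V_1$ and $V_2$. Thus $V$ is a double spinor.

So if $V$ is not a double spinor, every minimal ideal $I$ kills exactly one factor. By Proposition 5.2, $\mathfrak{sl}_2\otimes I$ kills no non-zero vector of the other factor, and hence none of $V$. In $\operatorname{Ind}(K,W)$, on the other hand, $\mathfrak{sl}_2\otimes I$ kills $W$ for any minimal ideal $I\subset C$. So $V$ is not of this form.

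Finally, in any decomposition of $V$ of the given kind, $I_1$ kills one factor and $\mathfrak g_{I_1}$ generates the algebra of the other. Uniqueness follows from Lemma 3.4. ∎

### 6.3. Unital bimodules

**Theorem 6.5.** Let $J$ be a unital Jordan superalgebra of any dimension over an algebraically closed field of characteristic $p\ne2,3$. Up to parity, its finite-dimensional irreducible unital bimodules are exactly the following.

**(I)** The faithful finite-dimensional irreducible bimodules over almost simple quotients of $J$, other than those given by special modules over a non-unital simple ideal. Such a quotient is finite-dimensional, unless it is $J(U)$ and the bimodule is one-dimensional.

**(II)** The bimodules $W_1\circledast W_2$, where $W_1,W_2$ are finite-dimensional irreducible special modules with different annihilators. The $W_i$ are described by Theorem 6.3.

**(III)** The bimodules $Jor(\operatorname{Ind}(K,W))$, where $K$ is a finite point of $J$ and $W$ is a regular $\mathfrak l(K)$-module.

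**(IV)** The bimodules $S_\beta$ over quotients of $J$ isomorphic to $\Omega$.

A double spinor is of both types (II) and (III), and it comes from exactly two pairs $(K,W)$. Every other bimodule is of exactly one type and determines its data, up to the order of the factors in (II).

*Proof.* The listed bimodules are irreducible by Lemma 6.4 and Propositions 2.1, 4.2 and 5.1.

Conversely, let $M$ be finite-dimensional and irreducible. We may assume that it is faithful. If $J$ is infinite-dimensional, then $M$ is of type (I) by Lemma 3.2. Otherwise $V=V(M)$ is a faithful short admissible module.

Suppose that $J$ has no non-zero solvable ideals. By Lemma 6.2, either $M$ is of type (II) or $J$ is almost simple. Over an almost simple $J$, a faithful bimodule is of type (II) exactly when $J=F1+I$ with $I$ non-unital and one factor is the special module of $J/I=F$. These are the bimodules left out in (I).

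Suppose now that $J$ has a solvable minimal ideal $I$. In the first alternative of Lemma 6.1, $M$ is of type (III) by Proposition 5.2. In the second alternative we use Lemma 4.1.

- If $\dim I=1$, then $A(V_1)$ has top degree $1$. So both factors of $V=V_1\circledast V_2$ are very short, and $I$ kills only $V_2$. Hence $M$ is of type (II).
- If $\dim I=2$, then $J=(J/\operatorname{Ann}I)\oplus I$. The bimodule $I$ is irreducible and carries the invariant form $\beta$. So $J\simeq\Omega$ by Lemma 3.3, and $M=S_\beta$ by Proposition 4.2.

It remains to compare the types, again for faithful bimodules. We have already separated (I) from (II). Every non-zero ideal of an almost simple superalgebra contains its odd part, so all its points have zero core. This separates (I) from (III).

The superalgebra $\Omega$ is not almost simple. It has no points, since $\Omega_{\bar1}$ is irreducible over $\Omega_{\bar0}$. Its only minimal ideal is $\Omega_{\bar1}$, so in a faithful bimodule of type (II) one factor would be faithful, contrary to Theorem 6.3. Thus (IV) is disjoint from the other types, and $S_\beta$ determines $\beta$.

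A double spinor is of type (II) by Lemma 4.1, applied to a non-isotropic line in the radical. The remaining assertions are Proposition 5.3 and Lemma 6.4. ∎

Jacobson's theorem on the radical survives in the following form.

**Corollary 6.6.** Let $M$ be a finite-dimensional irreducible bimodule with $\dim M_{\bar0}\ne\dim M_{\bar1}$. Then every solvable ideal of $J$ annihilates $M$.

*Proof.* Bimodules of types (III) and (IV) have superdimension zero. So has $W_1\circledast W_2$ when one factor is a faithful module over $J_1(U)$, because $\xi$ gives an invertible odd operator. In all other cases $J/\operatorname{Ann}M$ is a subdirect product of at most two almost simple superalgebras. ∎

## 7. The case of characteristic zero

Let $p=0$. For a Poisson superalgebra $P$, the Kantor double $Kan(P)=P\oplus\bar P$ has the product $a\cdot b=ab$, $a\cdot\bar b=\overline{ab}$, $\bar a\cdot\bar b=\pm[a,b]$, where the bar changes parity. Let $\Lambda(n)$ be the Grassmann algebra with its standard Poisson bracket. Then $Kan(n)=Kan(\Lambda(n))$, and $Kan(1)\simeq M_{1,1}^+$. The Lie superalgebra $\Lambda(3)\otimes P$ is short with respect to $\mathfrak{so}_3\subset\Lambda(3)$, and its Jordan superalgebra is $Kan(P)$; see [Kan], [CK].

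For a Lie superalgebra $\mathfrak a$ we regard $F\oplus\mathfrak a$ as a Poisson superalgebra with $\mathfrak a\cdot\mathfrak a=0$. The doubles of these superalgebras appear in [PS]. Put
$$Kan(n,\mathfrak a)=Kan\big(\Lambda(n)\otimes(F\oplus\mathfrak a)\big).$$
If $W$ is an $\mathfrak a$-module, then $Kan(n,\mathfrak a\ltimes W)$ is the split null extension of $Kan(n,\mathfrak a)$ by the bimodule
$$D(n,W)=\Lambda(n)\otimes W\ \oplus\ \overline{\Lambda(n)\otimes W}.$$

**Theorem 7.1.** Let $K$ be a finite point with core $C$, and let $\dim\mathfrak d/\mathfrak d_K=(0|n)$.
1. For every regular module $W$ there is a homomorphism $J\to Kan(n,\mathfrak{gl}(W))$ such that $Jor(\operatorname{Ind}(K,W))$ is the pullback of $D(n,W)$. In particular its dimension is $2^{n+1}\dim W$.
2. The quotient $J/C$ is isomorphic to $J_1(F^n)$, to $Kan(n)$, or, for $n=3$, to $JP(2)$.

*Proof.* The space $E=\mathfrak g/\mathfrak p$ is purely odd of dimension $N=n+3$. It is a short $\mathfrak g(K)$-module with $Jor(E)=J/K$. It has no trivial submodules, by the definition of $\mathfrak d_K$. The space $\mathfrak p+[\mathfrak k,\mathfrak g]$ contains $\mathfrak g_{\bar0}$ and is stable under it, so it is a subalgebra. It contains $\mathfrak{sl}_2\otimes J$, so it equals $\mathfrak g$. Thus $E$ has no trivial quotients, and $E=V(J/K)$. By Lemma 3.2(1) and the remark after it, $\mathfrak k$ acts on $E$ as the orthogonal algebra $\mathfrak{so}_N$ of a form $(\,,)$.

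Since $\mathfrak p$ normalizes $\mathfrak k$, it rescales this form by a character $\nu$. We claim that $\nu=0$. Consider the $\mathfrak g_{\bar0}$-invariant form $b(x,y)=\nu([x,y])$ on $\mathfrak g_{\bar1}$. For $x\in\mathfrak p_{\bar1}$ and odd $y$ we have $[[x,y],y]=\frac12[x,[y,y]]\in\mathfrak p$. So $[x,y]$ kills the class of $y$ in $E$, and $b(x,y)(y,y)=0$. Hence $b$ descends to $E$, where it is a multiple of $(\,,)$. If $b\ne0$, then $(\,,)$ is invariant. If $b=0$, then $\nu$ extends to a character of the perfect superalgebra $\mathfrak g$. In both cases $\nu=0$.

Now $\mathfrak g$ acts by derivations on the coinduced algebra $\operatorname{Hom}_{U(\mathfrak p)}(U(\mathfrak g),F)\simeq\Lambda(N)$. Invariant differential forms correspond to $\mathfrak p$-invariant polynomials on $E$. So $(\,,)$ gives an invariant non-degenerate $2$-form. It is closed, because $\mathfrak{so}_N$ has no cubic invariant polynomial. By the Darboux theorem [Kac2, §3.3], we may assume that $\mathfrak g$ acts through the Hamiltonian superalgebra $\Lambda(N)/F$.

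(1) The module coinduced from $W$ is free over $\Lambda(N)$, so we identify it with $\Lambda(N)\otimes W$. Then $\mathfrak g$ acts on it through
$$\big(\Lambda(N)/F\big)\ltimes\big(\Lambda(N)\otimes\mathfrak{gl}(W)\big)=\big(\Lambda(3)\otimes P\big)/F,\qquad P=\Lambda(n)\otimes(F\oplus\mathfrak{gl}(W)).$$
The even part of this superalgebra is a semidirect product of $\mathfrak{so}_N\oplus\mathfrak{gl}(W)_{\bar0}$ and a nilpotent ideal. Our $\mathfrak{sl}_2$ acts trivially on $W$, and it acts on $E$ as on $\mathfrak{sl}_2\oplus F^n$. So by Malcev's conjugacy theorem we may assume that it maps onto $\mathfrak{so}_3\subset\Lambda(3)$.

Applying $Jor$, we get a homomorphism $J\to Kan(P)$, and the coinduced module gives the pullback of $D(n,W)$. Its top component $\Lambda^N\otimes W$ is a $\mathfrak p$-submodule isomorphic to $W$ up to parity. So the irreducible module $\operatorname{Ind}(K,W)$ embeds in the coinduced one. Their dimensions are equal, which proves (1).

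(2) Let $\mathfrak q$ be the image of $\mathfrak g$ in $\Lambda(N)/F$. The kernel is the largest ideal contained in $\mathfrak p$. So $J/C=Jor(\mathfrak q)$ is a subalgebra of $Kan(n)$. If $n=0$, it equals $Kan(0)=J_1(0)$.

Let $n\ge1$. The associated graded superalgebra $\operatorname{gr}\mathfrak q\subset\bigoplus_{k\ge1}\Lambda^k$ contains $\Lambda^1$ and $\Lambda^2=\mathfrak{so}_N$. Its intersection $T$ with $\Lambda^3$ is an $\mathfrak{so}_N$-submodule. There are three cases.

- If $T=0$, then brackets with $\Lambda^1$ show that all higher components vanish. Hence $J/C=J_1(F^n)$.
- If $T=\Lambda^3$, then $\operatorname{gr}\mathfrak q$ contains $\Lambda^k$ for all $1\le k<N$. Hence $J/C=Kan(n)$.
- Otherwise $N=6$ and $T$ is one of the two irreducible summands of $\Lambda^3$. The module $\Lambda^4$ is irreducible and $[\Lambda^1,\Lambda^4]=\Lambda^3$, so the higher components vanish. Then $\operatorname{gr}\mathfrak q$ is the simple superalgebra $P(3)$, graded as in [KS2, Section 4.1]. So $\mathfrak q$ is simple of dimension $(15|16)$ with even part $\mathfrak{so}_6$. By [Kac2] and [Kac1], $\mathfrak q\simeq P(3)$ and $J/C\simeq JP(2)$. ∎

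Thus the only simple superalgebras that can have a finite point are $M_{1,1}^+$, $Kan(n)$ and $JP(2)$. These are the superalgebras for which continuous families of blocks are described in [KS2].

**Remark 7.2.** The superalgebra $\mathfrak l(K)$ is easy to read off from $J$. Put $\mathfrak m=\{k\in K\mid k\xi\in K\}$. The map $x\mapsto\{x,\xi\}$ from $J$ to $\{J,J\}/\{K,K\}$ is onto. The only relations (2.1) that survive modulo $\{K,K\}$ have exactly one argument equal to $\xi$. They show that the kernel is $F+\mathfrak m^2$. So, up to parity, $\mathfrak l(K)$ is the subspace of $J/(F+\mathfrak m^2)$ formed by the classes of those $x$ for which $[L_x,L_\xi]$ preserves $K$.

Finally we show that Lie superalgebras cannot be removed from the answer.

**Proposition 7.3.** Let $\mathfrak a$ be any Lie superalgebra. If $W$ is a non-trivial irreducible $\mathfrak a$-module, then $D(0,W)$ is an irreducible bimodule over $Kan(0,\mathfrak a)$, and it determines $W$.

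*Proof.* Apart from multiplication by $1$, the only non-zero products on $W\oplus\overline W$ are $\bar1\cdot w=\pm\bar w$ and $\bar a\cdot\bar w=\pm aw$ for $a\in\mathfrak a$. A non-zero subbimodule contains some $\bar w\ne0$, and hence the non-zero space $\mathfrak aw$. Its intersection with $W$ is an $\mathfrak a$-submodule, so it contains $W$ and then $\overline W$. The module $W$ is recovered as the kernel of $L_{\bar1}$, with $a$ acting by $\pm L_{\bar1}L_{\bar a}$. ∎

The superalgebra $Kan(0,\mathfrak a)$ is the unital hull of a solvable Jordan superalgebra. So the classification problem for solvable Jordan superalgebras already contains the one for all Lie superalgebras.
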